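# A short proof of the Lederer–Yu–Gaynanova penalty bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer, Yu and Gaynanova proved a prediction bound for penalized regression with an arbitrary design, a general link function and a composite norm penalty. Their tuning parameter solves an implicit system of equations, whose solvability they obtain from an analysis of the solution path and Brouwer's fixed-point theorem. We observe that this system cancels the link function from the optimality condition. It can therefore be solved by substituting the minimizer of a single penalized least-squares problem. This gives a self-contained proof of the whole theorem, existence included, in under a page, with the same constants and weaker hypotheses. It also shows that the tuning parameter is unique.

## 1. The theorem

Let $Y=X\beta^*+\varepsilon$, where $X\in\mathbb R^{n\times p}$ is arbitrary. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_q^*$ for the dual of the $\ell_q$-norm, and $M^+$ for the Moore–Penrose inverse of $M$.

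As in [1], we are given exponents $q_1,\dots,q_k\ge1$ and $p\times p$ matrices $M_j,P_j$ with
$$
\sum_{j=1}^k P_jM_j^+M_j=I. \tag{1}
$$
Put
$$
w_j=\big\|(XP_jM_j^+)^\top\varepsilon\big\|_{q_j}^* .
$$
The noise assumption of [1] is that, with probability one, $Y\neq0$ and all $w_j>0$. We fix any such realization, so everything below is deterministic.

The link function $g:[0,\infty)\to\mathbb R$ is assumed to satisfy two conditions:

- $g$ is differentiable on $(0,\infty)$, with $g'>0$;
- $G(v)=g(\|v\|^2)$ is convex on $\mathbb R^n$.

For $\lambda\in(0,\infty)^k$, the estimator $\widehat\beta^\lambda$ is any minimizer of
$$
F_\lambda(\beta)=g\big(\|Y-X\beta\|^2\big)+\sum_{j=1}^k\lambda_j\|M_j\beta\|_{q_j}.
$$

Fix $c_1,\dots,c_k>0$. The *tuning equation* of [1] asks that $b=\widehat\beta^\lambda$ satisfy
$$
\lambda_j=2g'\big(\|Y-Xb\|^2\big)\,c_jw_j\qquad(j=1,\dots,k). \tag{T}
$$
Since $g'$ is defined on $(0,\infty)$, this includes the requirement $Y\ne Xb$. The equation is implicit, because $b$ depends on $\lambda$.

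Finally, define two functions that involve neither $g$ nor $\lambda$:
$$
\Omega(\beta)=\sum_{j=1}^k c_jw_j\|M_j\beta\|_{q_j},
\qquad
Q(\beta)=\tfrac12\|Y-X\beta\|^2+\Omega(\beta).
$$

**Theorem.**

**(a)** *There is exactly one $\lambda\in(0,\infty)^k$ for which some minimizer of $F_\lambda$ satisfies (T). It is obtained by substituting any minimizer of $Q$ into the right-hand side of (T).*

**(b)** *If $G$ is strictly convex, then for this $\lambda$ every minimizer of $F_\lambda$ satisfies (T).*

**(c)** *Every minimizer $b$ of $F_\lambda$ that satisfies (T) obeys*
$$
\begin{aligned}
\frac1n\|X(\beta^*-b)\|^2\le\inf_{\substack{u\in(0,1)\\ \beta\in\mathbb R^p}}\Bigg\{&\frac{\|X(\beta^*-\beta)\|^2}{4u(1-u)n}
+\frac1n\sum_{j=1}^k\frac{1+c_j}{1-u}\,w_j\|M_j\beta\|_{q_j}\\
&-\frac1n\sum_{j=1}^k\frac{c_j-1}{1-u}\,w_j\|M_jb\|_{q_j}\Bigg\}.
\end{aligned}
$$

The hypotheses of [1] include all of ours, and also strict convexity of $G$. Under those hypotheses, (a) gives their existence result (Lemma 2.1). Parts (b) and (c) give their main result (Theorem 2.1), for all positive $c_j$ and every choice of minimizer.

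## 2. Previous work and what is new

### Previous work

The only proof of the full statement that I know of is the original one [1]. Most of its work goes into solving (T). It treats the right-hand side as a function of $\lambda$, argues that this function is continuous and maps a box into itself, and applies Brouwer's theorem.

Short arguments are known for $g(x)=x$, where (T) is explicit and there is nothing to solve. They derive prediction bounds from first-order optimality. See Koltchinskii, Lounici and Tsybakov [2], Sun and Zhang [3, Section 3.1], and, for general convex penalties, Bellec, Lecué and Tsybakov [4, Lemma A.2]. Step 3 below is this standard computation, in the version with a free parameter $u$ used in [1]. I claim no novelty for it.

Related bounds are due to Stucky and van de Geer [5] for the square-root loss, and to Zhuang and Lederer [6] for likelihood losses. They use tuning conditions different from (T).

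It is also known that the square-root lasso path is a reparametrization of the lasso path. This underlies the scaled lasso [3]. Tian, Loftus and Taylor [7, Section 2] state it explicitly and prove it by comparing optimality conditions. Step 1 below makes the same comparison for a general link. The authors of [1] themselves remark that the link serves to "reshuffle" the path, but they do not use this in their proof.

### What is new

The new observation is that **(T) is itself the change of parameter from least squares to the link $g$**. In the least-squares parametrization it says only that the penalty weights equal $c_jw_j$. One can therefore find the estimator first and define $\lambda$ afterwards, and no fixed-point problem arises.

| Ingredient of the proof in [1] | In this paper |
|---|---|
| Continuity of the optimal value and the residual norm in $\lambda$ (Lemma A.2) | Not needed |
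| Vanishing of the estimator for large $\lambda$ (Lemma 2.1, Step 1) | Not needed |
| Constancy of the fit in large coordinates of $\lambda$ (Lemma 2.1, Step 2) | Not needed |
| Invariant box and Brouwer's theorem (Lemma 2.1, Step 3) | Replaced by a substitution |
| Nonzero residual for every $\lambda$ (Lemma A.3) | Needed only for $Q$, where it takes one line |
| Uniqueness of the fit (Lemma A.1) and subdifferential calculus | Facts A and B, proved below |

The argument also yields three things beyond [1].

1. The tuning parameter is unique and has a formula. In [1] it is left open that "there might be several tuning parameters that satisfy the equality".
2. Continuity and monotonicity of $g'$ are not used, and (a) and (c) do not need strict convexity. They therefore cover $g(x)=\sqrt x$. This is a principal example in [1], although $G(v)=\|v\|$ is not strictly convex.
3. It closes a gap: Lemma A.3 of [1] fails for some admissible links, as Section 4 shows.

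## 3. Proof

We use two textbook facts (cf. [8, Chapter II]) and include their proofs. Let $f:\mathbb R^n\to\mathbb R$ and $h:\mathbb R^p\to\mathbb R$ be convex, and consider minimizing $f(Y-X\beta)+h(\beta)$.

**Fact A.** *If $f$ is differentiable at $r=Y-Xb$, then $b$ is a minimizer if and only if*
$$
\langle\nabla f(r),X(\beta-b)\rangle\le h(\beta)-h(b)\quad\text{for all }\beta .
$$

Put $z=X(\beta-b)$. If $b$ is a minimizer, comparing it with $b+s(\beta-b)$ gives $f(r)-f(r-sz)\le s\,(h(\beta)-h(b))$ for $0<s\le1$. Divide by $s$ and let $s\downarrow0$. The converse follows from the tangent inequality $f(r)-f(r-z)\le\langle\nabla f(r),z\rangle$.

**Fact B.** *If $f$ is strictly convex, all minimizers have the same residual $Y-Xb$.*

Otherwise the midpoint of two minimizers would have a strictly smaller value.

### Step 1. The link cancels

By Fact A, $b$ minimizes $Q$ if and only if
$$
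\langle Y-Xb,\;X(\beta-b)\rangle\le\Omega(\beta)-\Omega(b)\quad\text{for all }\beta. \tag{2}
$$
Let $(\lambda,b)$ be any pair satisfying (T), and put $t=2g'(\|Y-Xb\|^2)>0$. The penalty in $F_\lambda$ is $t\,\Omega$, and $\nabla G(Y-Xb)=t\,(Y-Xb)$. So the condition of Fact A for $F_\lambda$ is (2) multiplied by $t$. Hence, for every pair satisfying (T),
$$
b\text{ minimizes }F_\lambda\iff (2)\text{ holds}\iff b\text{ minimizes }Q. \tag{3}
$$

### Step 2. Proof of (a) and (b)

By (1) and $c_jw_j>0$, the function $\Omega$ is a norm. Thus $Q$ is continuous and coercive, and it has a minimizer $b$. If $Y=Xb$, then (2) with $\beta=0$ gives $\Omega(b)\le0$. This forces $b=0$ and $Y=0$, which is excluded.

We may therefore *define* $\lambda\in(0,\infty)^k$ by (T). By (3), $b$ minimizes $F_\lambda$. This proves existence.

Suppose $(\lambda',b')$ also satisfies (T) and $b'$ minimizes $F_{\lambda'}$. By (3), $b'$ minimizes $Q$. Fact B for $Q$ gives $Xb'=Xb$, so $\lambda'=\lambda$. This proves (a).

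If $G$ is strictly convex, Fact B shows that every minimizer of $F_\lambda$ has the same residual as $b$, and so satisfies (T). This proves (b).

### Step 3. Proof of (c)

Let $b$ be as in (c). It satisfies (2), by (3). Put $N(v)=\sum_jw_j\|M_jv\|_{q_j}$. By (1) and the definition of the dual norm,
$$
\langle\varepsilon,Xv\rangle=\sum_j\big\langle(XP_jM_j^+)^\top\varepsilon,\;M_jv\big\rangle\le N(v)\quad\text{for all }v. \tag{4}
$$
Fix $u\in(0,1)$ and $\beta$, and set $e=X(\beta^*-b)$ and $d=X(\beta^*-\beta)$. Then $Y-Xb=e+\varepsilon$ and $X(\beta-b)=e-d$, so
$$
\begin{aligned}
(1-u)\|e\|^2-\frac{\|d\|^2}{4u}
&\le\langle e,e-d\rangle &&\text{since }\|2ue-d\|^2\ge0,\\
&\le\Omega(\beta)-\Omega(b)+\langle\varepsilon,X(b-\beta)\rangle &&\text{by (2)},\\
&\le(\Omega+N)(\beta)-(\Omega-N)(b) &&\text{by (4) at }b\text{ and }-\beta.
\end{aligned}
$$
Here $(\Omega\pm N)(v)=\sum_j(c_j\pm1)w_j\|M_jv\|_{q_j}$. Adding $\|d\|^2/(4u)$ and dividing by $(1-u)n$ gives (c). ∎

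**Remark.** If $g$ has a finite positive right derivative at $0$, as $g(x)=x$ does, then (T) also makes sense when $Y=Xb$. This produces no further solutions. Step 1 applies unchanged, and Step 2 shows that (2) forces $Y\ne Xb$.

## 4. Two examples

These examples are not part of the proof. In both, $n=p=k=1$, $X=M_1=P_1=1$, $\beta^*=0$ and $Y=\varepsilon=1$, so that $w_1=1$.

**The residual can vanish along the path.** Lemma A.3 of [1] asserts that $Y\ne X\widehat\beta^\lambda$ for every $\lambda$. The link $g(x)=x+\sqrt x$ satisfies all hypotheses of [1], including strict convexity of $G$. Yet for $0<\lambda\le1$ the triangle inequality gives
$$
F_\lambda(\beta)=(1-\beta)^2+|1-\beta|+\lambda|\beta|\ \ge\ (1-\beta)^2+F_\lambda(1).
$$
So $\widehat\beta^\lambda=1$, and the residual is zero.

For $c_1=1/4$, the fixed-point argument of [1] starts from the interval $[3/4,3]$. Its map is undefined on $[3/4,1]$, because $g$ has no finite derivative at $0$. The theorem itself is unaffected: $Q$ is minimized at $b=3/4$, and (T) gives $\lambda=3/2$.

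**Strict convexity cannot be dropped from (b).** Take $g(x)=\sqrt x$ and $c_1=1$. Then $Q$ is minimized at $0$, so $\lambda=1$. Every $b\in[0,1]$ minimizes $F_1(\beta)=|1-\beta|+|\beta|$, but only $b=0$ satisfies (T).

The bound in (c), taken at $\beta=0$, reads $b^2\le0$. It fails for all the other minimizers. For the square-root link, the restriction in (c) to minimizers satisfying (T) therefore cannot be removed.

## References

Numbered statements and sections refer to the arXiv versions where one is listed.

[1] J. Lederer, L. Yu and I. Gaynanova. Oracle inequalities for high-dimensional prediction. *Bernoulli* 25 (2019), 1225–1255. arXiv:1608.00624.

[2] V. Koltchinskii, K. Lounici and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Annals of Statistics* 39 (2011), 2302–2329.

[3] T. Sun and C.-H. Zhang. Scaled sparse linear regression. *Biometrika* 99 (2012), 879–898. arXiv:1104.4595.

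[4] P. C. Bellec, G. Lecué and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Annals of Statistics* 46 (2018), 3603–3642. arXiv:1605.08651.

[5] B. Stucky and S. van de Geer. Sharp oracle inequalities for square root regularization. *Journal of Machine Learning Research* 18 (2017). arXiv:1509.04093.

[6] R. Zhuang and J. Lederer. Maximum regularized likelihood estimators: a general prediction theory and applications. *Stat* 7 (2018). arXiv:1710.02950.

[7] X. Tian, J. R. Loftus and J. E. Taylor. Selective inference with unknown variance via the square-root lasso. *Biometrika* 105 (2018), 755–768. arXiv:1504.08031.

[8] I. Ekeland and R. Temam. *Convex Analysis and Variational Problems.* North-Holland, 1976.
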